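\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corol}{Corollary}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CT}{\mathbf{C}_T}
\newcommand{\TV}{\mathrm{TV}}
\newcommand{\KL}{\mathrm{KL}}
\newcommand{\Law}{\mathrm{Law}}

\title{Asymptotic equivalence of a diffusion and its Euler scheme:\\
a short proof by feedback}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Genon-Catalot and Lar\'edo showed that a scalar diffusion with unknown drift
and known nonconstant diffusion coefficient, observed on $[0,nh]$, is
asymptotically equivalent to $n$ steps of its Euler scheme when $nh^2\to0$.
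We give a short proof with no random time change. The observed path drives an
equation that has the diffusion coefficient of the other model and a linear
feedback toward the observation. One mean square estimate and Girsanov's
theorem then bound both deficiencies by a constant times $(nh^2)^{1/2}$. The
argument holds in any dimension, for any bounded, Lipschitz, uniformly
nondegenerate diffusion matrix.
\end{abstract}

\noindent\textit{AMS subject classifications.} Primary 62B15, 62G20; secondary 60J60.

\noindent\textit{Key words.} Le Cam distance, drift estimation, Euler scheme,
generalized coupling.

\section{Introduction}\label{sec1}

Two statistical experiments are close in Le Cam's sense if the data of each can
be turned, without knowledge of the parameter, into data whose law is close in
total variation to that of the other [\citet{LCY}]. Risk bounds for bounded
losses then pass from one to the other. The basic nonparametric examples relate
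Gaussian white noise to regression [\citet{BL}] and to density estimation
[\citet{NU}]. For the drift of a diffusion, Gaussian or mixed Gaussian
approximations were obtained by \citet{GCLN} under small noise and by
\citet{DR,DR2} under ergodicity.

Here the comparison is between the diffusion
\begin{equation}\label{diff}
d\xi_t=b(\xi_t)\,dt+\sigma(\xi_t)\,dW_t,\qquad \xi_0=\eta,\qquad 0\le t\le T=nh,
\end{equation}
with $b$ unknown and $\sigma$ known, and its Euler scheme on the grid $t_i=ih$,
\begin{equation}\label{euler}
Z_0=\eta,\qquad Z_{i+1}=Z_i+h\,b(Z_i)+\sigma(Z_i)(W_{t_{i+1}}-W_{t_i}),
\qquad 0\le i<n.
\end{equation}
For constant $\sigma$, their asymptotic equivalence is due to \citet{MN} and
\citet{DR}. In that case the diffusion and the continuous-time Euler scheme
differ only in their drifts, and Girsanov's formula compares them directly. For
nonconstant $\sigma$ their quadratic variations differ, so their laws are in
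general mutually singular.

\citet[Theorem 2.1]{GCL} overcame this obstacle in dimension one, under the
condition $nh^2\to0$. They run each process on its own random clock so as to
obtain a unit diffusion coefficient, and prove that both time changes can be
undone. The resulting experiments end at different random times. These times
have to be compared, as do the experiments stopped at each of them and at their
minimum. \citet{MA} follows the same route for small noise and fixed $T$. We
know of no other proof for nonconstant $\sigma$.

Our proof leaves time unchanged. Let $X$ be the path that is observed. We build
a new path $Y$ by stripping the increments $dX$ of their diffusion coefficient,
multiplying them by that of the other model, and adding the feedback
$\lambda(X-Y)\,dt$. Thus $Y$ has exactly the required diffusion coefficient.
The feedback keeps $Y$ within $O(\sqrt h)$ of $X$ in $L^2$, uniformly in time.
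So the drift of $Y$ is wrong by $O(\sqrt h)$ only, and this costs
$O(\sqrt{Th})$ in total variation. The same computation serves for both
directions.

The device of adding a feedback and paying for it with Girsanov's theorem is
borrowed from ergodic theory, where it is called asymptotic or generalized
coupling [\citet{HA}, \citet{MT}, \citet{HMS}, \citet{BKS}]; see in particular
\citet[Section 3]{KS}. \citet{HT} and \citet{BLL} apply it to the weak error of
Euler schemes. In these works the controlled process is built from the drift
and the driving noise, and a statistician knows neither. What we add is that
the controlled process can be driven by the data alone. It is then a statistic,
and so it bounds a deficiency.

Section~\ref{sec2} states the hypotheses and the theorem. Section~\ref{sec3}
describes the transformation and reduces the theorem to four short statements.
Section~\ref{sec4} comments on the method, and Section~\ref{sec5} contains the
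proofs. The Appendix recalls the Le Cam distance and proves the form of the
Girsanov bound that we use.

\section{Assumptions and main results}\label{sec2}

We work in $\R^d$, since the proof is the same for every $d$. In \eqref{diff}
and \eqref{euler}, $W$ is a $d$-dimensional Brownian motion on a space
$(\Omega,\mathcal A,(\mathcal A_t),\PP)$ satisfying the usual conditions. The
variable $\eta$ is $\mathcal A_0$-measurable and has an arbitrary law. We write
$|\cdot|$ for the Euclidean norm of a vector or the Frobenius norm of a matrix,
and $\|U\|_2=(\E|U|^2)^{1/2}$. The hypotheses are the following.
\begin{itemize}
\item[(C)] The map $\sigma:\R^d\to\R^{d\times d}$ is bounded and Lipschitz,
each matrix $\sigma(x)$ is invertible, and $x\mapsto\sigma(x)^{-1}$ is bounded.
\item[(H1)] The drift belongs to the set $\mathcal F_K$ of maps $b:\R^d\to\R^d$
that are bounded by $K$ and $K$-Lipschitz.
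\end{itemize}
Put $g(x)=\sigma(x)^{-1}b(x)$. Fix a number $M\ge1$, depending only on $K$ and
$\sigma$, such that for all $b\in\mathcal F_K$
\begin{equation}\label{M}
|b|,\ |g|,\ |\sigma|,\ |\sigma^{-1}|\le M,
\qquad \sigma\text{ and }g\text{ are $M$-Lipschitz}.
\end{equation}

Let $\CT=C([0,T],\R^d)$. All sample spaces carry their Borel $\sigma$-fields.
Denote by $P_b$ the law of $(\xi_t)_{t\le T}$, by $Q_b^h$ that of
$(Z_i)_{0\le i\le n}$ and by $P_b^h$ that of $(\xi_{t_i})_{0\le i\le n}$. With
$b$ ranging over $\mathcal F_K$, the corresponding experiments are
\[
\mathcal E_0^T=\bigl(\CT,(P_b)\bigr),\qquad
\mathcal G^{h,n}=\bigl((\R^d)^{n+1},(Q_b^h)\bigr),\qquad
\mathcal E^{h,n}=\bigl((\R^d)^{n+1},(P_b^h)\bigr).
\]

\begin{theo}\label{main}
Under \textup{(C)} and \textup{(H1)}, for all $n\ge1$ and $h>0$,
\[
\Delta(\mathcal E_0^{nh},\mathcal G^{h,n})\le 8M^4\,(nh^2)^{1/2}.
\]
In particular, $\Delta(\mathcal E_0^{nh_n},\mathcal G^{h_n,n})\to0$ whenever
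$nh_n^2\to0$. This convergence is achieved by Markov kernels that depend
neither on $K$ nor on the law of $\eta$.
\end{theo}

Theorem~\ref{main} contains Theorem 2.1 of \citet{GCL}. There $d=1$, the
coefficient $\sigma$ is in addition $C^2$ with bounded second derivative, and
the parameter set $\{b\in C^1:|b|+|b'|\le K\}$ is a subset of $\mathcal F_K$.
As in that theorem, $T=nh_n$ may stay bounded or tend to infinity, and no
recurrence is assumed. Their corollary on the sampled diffusion also holds in
the present generality.

\begin{corol}\label{cor}
Under \textup{(C)} and \textup{(H1)},
$\Delta(\mathcal E^{h,n},\mathcal G^{h,n})\le C(nh^2)^{1/2}$, where $C$ depends
only on $K$ and $\sigma$.
\end{corol}

Since $\Delta\le1$, both bounds are trivial for $h>1$. From now on $h\le1$.

\section{Feedback transformed experiments}\label{sec3}

\subsection{One equation for the two models}

Set $\iota(t)=t$ and $\kappa(t)=h\lfloor t/h\rfloor$. For
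$\alpha\in\{\iota,\kappa\}$, let $P_b^{(\alpha)}$ be the law on $\CT$ of the
solution of
\begin{equation}\label{X}
dX_t=b(X_{\alpha(t)})\,dt+\sigma(X_{\alpha(t)})\,dW_t,\qquad X_0=\eta.
\end{equation}
For $\alpha=\iota$ this is the diffusion \eqref{diff}. For $\alpha=\kappa$ it is
the continuous-time Euler scheme, which is given explicitly on successive grid
intervals and satisfies $X_{t_i}=Z_i$. In both cases the solution is strong and
unique in law. Let $\mathcal G_0^T=(\CT,(P_b^{(\kappa)}))$. The following
standard fact is the only step shared with the earlier proof
[\citet[Proposition 3.3]{GCL}].

\begin{prop}\label{bridge}
There are Markov kernels, depending only on $\sigma$, $h$ and $n$, that map
$P_b^{(\kappa)}$ to $Q_b^h$ and $Q_b^h$ to $P_b^{(\kappa)}$ for every $b$.
Hence $\Delta(\mathcal G_0^T,\mathcal G^{h,n})=0$.
\end{prop}

\subsection{The feedback transformation}

Let $(\alpha,\beta)$ be either $(\iota,\kappa)$ or $(\kappa,\iota)$. We observe
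the solution $X$ of \eqref{X} and want a path whose law is close to
$P_b^{(\beta)}$. For a gain $\lambda>0$, define $Y$ by
\begin{equation}\label{Y}
dY_t=\sigma(Y_{\beta(t)})\,\sigma(X_{\alpha(t)})^{-1}\,dX_t
+\lambda(X_t-Y_t)\,dt,\qquad Y_0=X_0.
\end{equation}
The drift $b$ does not appear in this equation, so $Y$ is a statistic in the
following sense.

\begin{lemma}\label{stat}
Equation \eqref{Y} has a continuous adapted solution $Y$ such that $Y=\Phi(X)$
almost surely, where $\Phi:\CT\to\CT$ is a Borel map that depends only on
$\sigma,h,n,\lambda$ and $(\alpha,\beta)$.
\end{lemma}

By \eqref{X},
\begin{equation}\label{input}
\sigma(X_{\alpha(t)})^{-1}\,dX_t=g(X_{\alpha(t)})\,dt+dW_t .
\end{equation}
Substituting this in \eqref{Y} and using $b=\sigma g$, we find
\begin{equation}\label{Yu}
dY_t=b(Y_{\beta(t)})\,dt+\sigma(Y_{\beta(t)})\,(dW_t+u_t\,dt),\qquad Y_0=\eta,
\end{equation}
where
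\begin{equation}\label{u}
u_t=g(X_{\alpha(t)})-g(Y_{\beta(t)})+\lambda\,\sigma(Y_{\beta(t)})^{-1}(X_t-Y_t).
\end{equation}
So $Y$ solves the equation of the target model, with the noise shifted by $u$.
The size of the shift is governed by
\[
r=\sup_{t\le T}\|X_{\alpha(t)}-Y_{\beta(t)}\|_2
\qquad\text{and}\qquad
m=\sup_{t\le T}\|X_t-Y_t\|_2 .
\]
The next lemma bounds both independently of $T$.

\begin{lemma}\label{track}
If $\lambda\ge16M^2$, then $r\le3M\sqrt h$ and $m\le3M^2\sqrt{h/\lambda}$.
\end{lemma}

\subsection{Asymptotic equivalence}

Girsanov's theorem turns Lemma~\ref{track} into a bound in total variation.

\begin{prop}\label{tv}
If $\lambda\ge16M^2$, then for both choices of $(\alpha,\beta)$, every
$b\in\mathcal F_K$ and every law of $\eta$,
\[
\bigl\|\Phi P_b^{(\alpha)}-P_b^{(\beta)}\bigr\|_{\TV}\le2M^3(\lambda nh^2)^{1/2}.
\]
\end{prop}

The two choices of $(\alpha,\beta)$ bound the two deficiencies between
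$\mathcal E_0^T$ and $\mathcal G_0^T$. Taking $\lambda=16M^2$ and composing
with the kernels of Proposition~\ref{bridge} gives the inequality of
Theorem~\ref{main}. To obtain kernels that do not involve $K$, take instead
$\lambda_n=(nh_n^2)^{-1/2}$. If $nh_n^2\to0$, then $\lambda_n\ge16M^2$ for
large $n$, and the error is at most $2M^3(nh_n^2)^{1/4}$, which tends to $0$.
This proves Theorem~\ref{main}.

Corollary~\ref{cor} follows from the theorem, the triangle inequality and the
asymptotic sufficiency of the grid values, which we state next. It plays no
part in the proof of the theorem.

\begin{prop}\label{suff}
We have $\Delta(\mathcal E_0^{nh},\mathcal E^{h,n})\le C(nh^2)^{1/2}$, where
$C$ depends only on $K$ and $\sigma$.
\end{prop}

For $d=1$ and smooth $\sigma$, \citet{GCL} and \citet{MA} obtain this
sufficiency by a change of the space variable that makes $\sigma$ constant.
Such a change need not exist when $d>1$, so we give a direct proof.

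\section{Concluding remarks}\label{sec4}

The proof of Theorem~\ref{main} uses a single intermediate experiment, the
continuous-time Euler scheme, and every path is observed on the same interval
$[0,T]$. There is no transformation to invert, because the reverse kernel comes
from exchanging $\alpha$ and $\beta$. There are also no random horizons to
compare. It is for that comparison that \citet{GCL} apply It\^o's formula to
$\sigma^2$, which is why we can do without a second derivative.

A time change multiplies $\sigma\sigma^\top$ by a scalar. Accordingly,
\citet[Section 4]{GCL}, who raise the multidimensional problem, extend their
argument to the case where $\sigma(x)\sigma(x)^\top$ is a scalar multiple of
the identity. Equation \eqref{Y} corrects the whole matrix, and
Theorem~\ref{main} has no such restriction.

When $K$ is unknown, any gain with $\lambda_n\to\infty$ and
$\lambda_nnh_n^2\to0$ will do. The factor $\lambda_n^{1/2}$ lost in the rate
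can therefore grow as slowly as one likes. Our kernels do use $\sigma$, and we
obtain nothing when it is unknown. The small noise setting with unbounded drift
studied by \citet{MA} is not covered either.

\section{Proofs}\label{sec5}

\begin{proof}[Proof of Proposition~\ref{bridge}]
Let $X$ solve \eqref{X} with $\alpha=\kappa$. Sampling $X$ on the grid gives
$Z$. Conversely, for $t\in[t_i,t_{i+1}]$,
\[
X_t=Z_i+\frac{t-t_i}{h}(Z_{i+1}-Z_i)+\sigma(Z_i)B_i(t),\qquad
B_i(t)=W_t-W_{t_i}-\frac{t-t_i}{h}(W_{t_{i+1}}-W_{t_i}).
\]
The $B_i$ are independent Brownian bridges. They are jointly Gaussian and
uncorrelated with the grid increments of $W$, and $W$ is independent of $\eta$.
Hence they are independent of $Z$. The displayed formula, applied with freshly
drawn bridges, is the second kernel.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{stat}]
This is the usual Picard construction; see \citet{KR} for general pathwise
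results of this kind. Put $Y^0=X$ and
\[
Y^{k+1}_t=X_0+\int_0^t\sigma(Y^k_{\beta(s)})\sigma(X_{\alpha(s)})^{-1}\,dX_s
+\lambda\int_0^t(X_s-Y^k_s)\,ds .
\]
The coefficients of $X$ are bounded, the integrands are Lipschitz in $Y^k$, and
$\beta(s)\le s$. By Doob's inequality, the functions
$e_k(t)=\E\sup_{s\le t}|Y^{k+1}_s-Y^k_s|^2$ therefore satisfy $e_0(T)<\infty$
and $e_{k+1}(t)\le c\int_0^te_k(s)\,ds$ for some $c$. Thus
$e_k(T)\le e_0(T)(cT)^k/k!$, and $Y^k$ converges uniformly, almost surely and
in mean square, to a solution $Y$.

On each $[t_i,t_{i+1})$, the integrand of the stochastic integral is
$\frac12$-H\"older as a function of $s$ with values in $L^2$. Its left Riemann
sums of mesh $2^{-j}h$ thus have a uniform error of mean square $O(2^{-j})$,
and so they converge almost surely. Hence $Y$ is obtained from $X$ by Borel
operations and almost sure limits in $\CT$, none of which involves $b$ or the
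law of $\eta$. This defines $\Phi$, with the convention that a limit which does
not exist is the zero path.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{track}]
Put $D=X-Y$ and $H_s=\sigma(X_{\alpha(s)})-\sigma(Y_{\beta(s)})$. By \eqref{Y}
and \eqref{input}, we have $D_0=0$ and
$dD_t=-\lambda D_t\,dt+H_t\,(g(X_{\alpha(t)})\,dt+dW_t)$. Therefore
\[
D_t=\int_0^te^{-\lambda(t-s)}H_s\,g(X_{\alpha(s)})\,ds
+\int_0^te^{-\lambda(t-s)}H_s\,dW_s .
\]
As $H$ and $g$ are bounded, $m$ is finite. Next,
$X_{\alpha(t)}-Y_{\beta(t)}=(X_{\alpha(t)}-X_{\beta(t)})+D_{\beta(t)}$. The
first term is an increment of $X$ over a time at most $h\le1$, so its $L^2$
norm is at most $Mh+M\sqrt h\le2M\sqrt h$. Thus
\begin{equation}\label{rm}
r\le2M\sqrt h+m<\infty .
\end{equation}
On the other hand, $\|H_s\|_2\le Mr$. Apply Minkowski's inequality to the first
integral in $D_t$ and It\^o's isometry to the second. Since
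$M/\sqrt\lambda\le\frac14$ and $\frac14+\frac1{\sqrt2}<1$, this gives
\begin{equation}\label{mr}
m\le Mr\Bigl(\frac M\lambda+\frac1{\sqrt{2\lambda}}\Bigr)
\le\frac{Mr}{\sqrt\lambda}\le\frac r4 .
\end{equation}
From \eqref{rm} and \eqref{mr} we get $r\le\frac83M\sqrt h\le3M\sqrt h$, and
then $m\le3M^2\sqrt{h/\lambda}$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{tv}]
By \eqref{M}, \eqref{u} and Lemma~\ref{track}, for all $t\le T$,
\[
\|u_t\|_2\le Mr+\lambda Mm\le3M^2\sqrt h+3M^3\sqrt{\lambda h}
\le4M^3\sqrt{\lambda h}.
\]
The process $Y$ has law $\Phi P_b^{(\alpha)}$ and solves \eqref{Yu}.
Proposition~\ref{girs} of the Appendix now gives
\[
\bigl\|\Phi P_b^{(\alpha)}-P_b^{(\beta)}\bigr\|_{\TV}
\le\tfrac12\sqrt T\cdot4M^3\sqrt{\lambda h}=2M^3(\lambda nh^2)^{1/2}.\qedhere
\]
\end{proof}

The remaining proof is needed only for Corollary~\ref{cor}.

\begin{proof}[Proof of Proposition~\ref{suff}]
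We approximate $P_b$ by a law $R_b$ for which the grid values are exactly
sufficient. Below, $C$ denotes constants that depend only on $K$ and $\sigma$.

Let $P_{b,x}$ be the law on $C([0,h],\R^d)$ of the diffusion started at $x$.
Write $E$ for its expectation and $\xi$ for the coordinate process. The
function $f=(\sigma\sigma^\top)^{-1}b$ is bounded and Lipschitz, uniformly in
$b\in\mathcal F_K$. Girsanov's formula reads
\[
\log\frac{dP_{b,x}}{dP_{0,x}}=f(x)\cdot(\xi_h-x)+\rho,\qquad
\rho=\int_0^h\bigl(f(\xi_s)-f(x)\bigr)\cdot d\xi_s-\frac12\int_0^h|g(\xi_s)|^2\,ds .
\]
Under $P_{b,x}$, the variable $\rho$ is the sum of a term bounded by $Ch$ and
the terminal value of a continuous martingale whose bracket is at most
$C\int_0^h(|\xi_s-x|^2\wedge1)\,ds$. The bracket is bounded, so
$Ee^{2|\rho|}\le C$. The Burkholder--Davis--Gundy inequality gives first
$E|\xi_s-x|^4\le Ch^2$ and then $E\rho^4\le Ch^4$. Define
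$dR_{b,x}=e^{-\rho}\,dP_{b,x}/Ee^{-\rho}$. Using $\log y\le y-1$ and the
Cauchy--Schwarz inequality,
\[
\KL(P_{b,x},R_{b,x})=E\rho+\log Ee^{-\rho}\le E(e^{-\rho}-1+\rho)
\le\tfrac12E\bigl(\rho^2e^{|\rho|}\bigr)\le Ch^2 .
\]
By the Markov property, $P_b$ is obtained by starting from $\eta$ and
concatenating $n$ pieces drawn from the kernel $x\mapsto P_{b,x}$. Define $R_b$
in the same way from $x\mapsto R_{b,x}$. The chain rule for the Kullback
divergence gives $\KL(P_b,R_b)\le Cnh^2$.

Let $S$ be sampling on the grid, so that $SP_b=P_b^h$. Let $N$ be the kernel
that joins consecutive points $x,y$ by independent draws from a jointly
measurable version of $P_{0,x}(\,\cdot\mid\xi_h=y)$. It does not depend on $b$.
For each $x$, the density $dR_{b,x}/dP_{0,x}$ is a function of $\xi_h$ alone.
So $R_{b,x}$ and $P_{0,x}$ have the same conditional law given $\xi_h$, and
$NSR_b=R_b$. By \eqref{pinsker},
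\[
\|NP_b^h-P_b\|_{\TV}\le\|NSP_b-NSR_b\|_{\TV}+\|R_b-P_b\|_{\TV}
\le2\|P_b-R_b\|_{\TV}\le C(nh^2)^{1/2}.\qedhere
\]
\end{proof}

\appendix
\setcounter{section}{1}
\setcounter{prop}{0}
\section*{Appendix}

We use the normalization $\|P-Q\|_{\TV}=\sup_A|P(A)-Q(A)|$. For experiments
$\mathcal E=(P_\theta)$ and $\mathcal G=(Q_\theta)$ with a common parameter
set, the deficiency and the Le Cam distance are
\[
\delta(\mathcal E,\mathcal G)=\inf_N\sup_\theta\|NP_\theta-Q_\theta\|_{\TV},
\qquad
\Delta(\mathcal E,\mathcal G)=\delta(\mathcal E,\mathcal G)\vee\delta(\mathcal G,\mathcal E).
\]
The infimum is over Markov kernels $N$ from the first sample space to the
second. A measurable map $\Phi$ is such a kernel, and $\Phi P$ is then the
image law. Kernels contract total variation, so $\Delta$ satisfies the triangle
inequality. Restricting the parameter set cannot increase $\Delta$.

\citet{GCL} realize $\mathcal E_0^T$ on paths indexed by $\R^+$, with the
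right-continuous canonical $\sigma$-field at time $T$. That version is at
distance $0$ from ours. In one direction, restrict the path to $[0,T]$. In the
other, continue it after $T$ as the diffusion with drift $0$. This gives the
correct law, because the Girsanov density $dP_b/dP_0$ on their $\sigma$-field
is a function of the path on $[0,T]$.

For $P\ll Q$, put $\KL(P,Q)=\int\log(dP/dQ)\,dP$. Pinsker's inequality
[\citet[Lemma 2.5]{TS}] states that
\begin{equation}\label{pinsker}
\|P-Q\|_{\TV}\le\bigl(\KL(P,Q)/2\bigr)^{1/2}.
\end{equation}
We combine it with Girsanov's theorem in the following form
[\citet[Section 3.5]{KA}]. Let $v$ be progressively measurable, with
$\int_0^T|v_t|^2dt$ bounded by a constant. Then
\begin{equation}\label{Q}
d\QQ=\exp\Bigl(-\int_0^Tv_t\cdot dW_t-\frac12\int_0^T|v_t|^2\,dt\Bigr)\,d\PP
\end{equation}
defines a probability that agrees with $\PP$ on $\mathcal A_0$, and
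$W_t+\int_0^tv_s\,ds$ is an $(\mathcal A_t)$-Brownian motion on $[0,T]$ under
$\QQ$. The resulting bound is well known; compare \citet[Theorem A.2]{BKS}.

\begin{prop}\label{girs}
Let $\beta\in\{\iota,\kappa\}$, and let $u$ be any progressively measurable
process with $\E\int_0^T|u_t|^2dt<\infty$. If $Y$ is a continuous adapted
solution of \eqref{Yu}, then
\[
\bigl\|\Law(Y)-P_b^{(\beta)}\bigr\|_{\TV}
\le\frac12\Bigl(\E\int_0^T|u_t|^2\,dt\Bigr)^{1/2}.
\]
\end{prop}

\begin{proof}
For $k\ge1$, put $\tau=T\wedge\inf\{t:\int_0^t|u_s|^2ds\ge k\}$ and
$v=u\,1_{[0,\tau]}$, and define $\QQ$ by \eqref{Q}. Let $Y'$ equal $Y$ up to
time $\tau$ and solve \eqref{Yu} with zero shift afterwards. Then $Y'$ solves
\eqref{Yu} with $v$ in place of $u$. By uniqueness in law, its law under $\QQ$
is $P_b^{(\beta)}$. Moreover $\KL(\PP,\QQ)=\frac12\E\int_0^T|v_t|^2dt$. By
\eqref{pinsker},
\[
\bigl\|\Law(Y)-P_b^{(\beta)}\bigr\|_{\TV}\le\PP(Y\ne Y')+\|\PP-\QQ\|_{\TV}
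\le\PP(\tau<T)+\frac12\Bigl(\E\int_0^T|u_t|^2\,dt\Bigr)^{1/2}.
\]
Finally, $\PP(\tau<T)\to0$ as $k\to\infty$.
\end{proof}

\end{document}
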